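\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\io}{\int_\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Sharp interface limit and a critical chemotactic coefficient for a Cahn-Hilliard-chemotaxis model with logistic degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}
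\maketitle

\begin{abstract}
We study the Cahn-Hilliard-Keller-Segel model of tumor growth, with Flory-Huggins potential and logistic source, as the interface width $\e$ tends to zero. For every chemotactic coefficient $\chi$, solutions converge along subsequences, globally in time, to varifold solutions of a Mullins-Sekerka problem with an osmotic term. The nutrient jumps across the interface by the factor $K=e^{2\chi\f_*}$, where $\pm\f_*$ are the wells of the potential. For radial configurations with a central nodule in three dimensions, we identify the limit and find the exact threshold $K_*\approx2.56$ for blow-up of the nutrient at the extinction of the nodule. If $K<K_*$, the nutrient stays bounded. If $K>K_*$, an open set of radial data leads to self-similar blow-up, however strong the quadratic degradation is. In particular, no amount of logistic damping then bounds the nutrient of the diffuse model uniformly in $\e$.
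\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B25, 35B44, 35K35, 35R35, 92C17.

\section{Introduction}

In a smooth bounded domain $\Omega\subset\RR^d$, $d\in\{2,3\}$, we consider the system
\begin{align}
 &\f_t-\Delta\mu=0,\label{CH1}\\
 &\mu=-\e\Delta\f+\e^{-1}F'(\f)-\chi\sigma,\label{CH2}\\
 &\sigma_t-\Delta\sigma+\chi\dive(\sigma\nabla\f)
   =g(\sigma,\f):=k(\sigma,\f)\sigma-h(\sigma,\f)\sigma^2,\label{nutr}
\end{align}
with homogeneous Neumann conditions. The phase variable $\f$ distinguishes tumor from host tissue, $\mu$ is its chemical potential, and $\sigma\ge0$ is a nutrient drawn towards the tumor with strength $\chi>0$. The Flory-Huggins potential $F$ has its wells at $\pm\f_*$, and $\e$ is the width of the layer between the two tissues.

This system was proposed as a tumor model in \cite{RSS}. The same coupling appears in \cite{AGG} for a species dissolved in a two-phase flow. For the existence theory at fixed $\e$ we refer to \cite{GHW,LRS,RSS}. Our starting point is the paper \cite{SS} of Schimperna and Segatti, who prove well-posedness, boundedness of $\sigma$ for positive times and existence of the global attractor when $\e=1$ and $\chi^2\le3\inf h$. Their result agrees with the picture known for the Keller-Segel system, where strong quadratic damping prevents blow-up \cite{Wi}, while weak damping may fail to do so \cite{LWZ}.

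A phase field model is meant to be used with small $\e$. After rescaling, the condition of \cite{SS} reads $\chi^2\le3\e\inf h$, so it fails for thin interfaces. This raises two questions. Which free boundary problem does the model approximate? Does logistic damping still prevent concentration of the nutrient?

Our answer to the first question is the following problem for the tumor region $E(t)$. Away from the interface, $\Delta\mu=0$ and $\sigma_t-\Delta\sigma=g$. On the interface,
\begin{equation}\label{FBP}
 2\f_*\mathcal V=-[\partial_n\mu],\qquad
 [\sigma]\mathcal V=-[\partial_n\sigma],\qquad
 \sigma^+=K\sigma^-,\qquad
 2\f_*\mu+[\sigma]=\gamma\dive n .
\end{equation}
Here $n$ is the outer normal to $E(t)$, $\mathcal V$ is the normal velocity, $[\sigma]=\sigma^+-\sigma^-$ is the inner trace minus the outer one, $\gamma$ is the surface tension, and $K=e^{2\chi\f_*}$. The third relation is Henry's law. In the fourth, $[\sigma]$ acts as an osmotic pressure.

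Our main result concerns the second question. A small nodule of radius $R$ dissolves under the Laplace pressure $2\gamma/R$, and its boundary sweeps nutrient inwards. The osmotic pressure may then keep pace with the Laplace pressure, in which case $\sigma$ grows like $1/R$. In three-dimensional radial symmetry, we prove that this does happen for $K>K_*$ and cannot happen for $K<K_*$, where
\begin{equation}\label{Kstar}
 \frac{K_*}{K_*-1}=\max_{b>0}\,(1+b)\int_0^1e^{-b(1-s^2)/2}\,ds .
\end{equation}
Numerically $K_*\approx2.56$, which corresponds to $\chi\f_*\approx0.47$. The threshold does not depend on $h$, $k$ or $\gamma$. The logistic term is ineffective because the blow-up rate is $(T-t)^{-1/2}$, so that $\sigma^2$ is negligible compared with $\sigma_t$.

For the Cahn-Hilliard equation alone, the sharp interface limit is due to \cite{ABC,Ch,St}. We use Chen's notion of solution, his discrepancy estimate and his way of controlling the mean of $\mu$. Our Lemma~\ref{lem:GT} is a counterpart of his multiplicity one result for radial solutions. Rigorous limits for other tumor models, without the Keller-Segel flux, are obtained in \cite{La,MR,RR}, and Henry's law is derived by formal asymptotics in \cite{AGG}. The balance of osmotic and Laplace pressures is familiar from emulsions with a trapped species \cite{WC}, and our profiles are of the same type as the classical similarity solutions of the supercooled Stefan problem. We are not aware of an earlier rigorous limit for \eqref{CH1}--\eqref{nutr}, nor of earlier work on this blow-up or its threshold.

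Section~\ref{sec:main} contains the assumptions and statements. In Section~\ref{sec:limit} we pass to the limit in a general domain, and in Section~\ref{sec:rad} we identify the radial limits. Section~\ref{sec:ext} analyzes the extinction of a nodule, and Section~\ref{sec:blow} constructs the solutions that blow up.

\section{Assumptions and main results}\label{sec:main}

We write $H=L^2(\Omega)$, with norm $\|\cdot\|$, and $V=H^1(\Omega)$. The perimeter relative to $\Omega$ is denoted by $\Per$. The constant $C$ may change from line to line.

\smallskip\noindent{\bf Assumption (A1).} As in \cite{SS}, $h$ and $k$ are $C^1$ functions on $[0,\infty)\times[-1,1]$ with bounded gradients, and both lie between two positive constants. The coefficient $\chi>0$ is arbitrary.

\smallskip\noindent{\bf Assumption (A2).} For some $\lambda>2$,
\[
 F(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)-\tfrac\lambda2s^2+c_\lambda ,
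\]
where $c_\lambda$ is such that $\min F=0$. The minima $\pm\f_*$, with $0<\f_*<1$, are nondegenerate.

\smallskip
These two assumptions hold throughout. We set
\begin{gather*}
 a=e^{\chi\f},\qquad w=\sigma/a,\qquad a_\pm=e^{\pm\chi\f_*},\qquad K=a_+/a_-,\qquad A=a_+-a_-,\\
 \gamma=\int_{-\f_*}^{\f_*}\sqrt{2F},\qquad P=2\f_*\mu+Aw .
\end{gather*}
Note that $\nabla\sigma-\chi\sigma\nabla\f=a\nabla w$. The energy density, the discrepancy, the entropy and the dissipation are
\begin{gather*}
 e_\e=\frac\e2|\nabla\f|^2+\frac{F(\f)}\e,\qquad
 \xi_\e=\frac\e2|\nabla\f|^2-\frac{F(\f)}\e,\\
 \cS=\io\sigma(\ln w-1),\qquad
 \cD=\io\big(|\nabla\mu|^2+4a|\nabla\sqrt w|^2-g\ln w\big).
\end{gather*}
The total energy is $\cE_\e=\io e_\e+\cS$.

\begin{definition}
An \emph{energy solution} is a triple $(\f,\mu,\sigma)$ with $|\f|<1$ and $\sigma\ge0$ a.e.\ such that, for all $T>0$,
\begin{gather*}
 \f\in H^1(0,T;V')\cap L^2(0,T;H^2(\Omega)),\\
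 F'(\f),\,\sigma\in L^2(0,T;H),\qquad \mu,\,\sqrt w\in L^2(0,T;V).
\end{gather*}
We require that \eqref{CH2} holds a.e.\ with $\partial_n\f=0$, that
\begin{equation}\label{weak}
 \frac d{dt}\io\f\zeta+\io\nabla\mu\cdot\nabla\zeta=0,\qquad
 \frac d{dt}\io\sigma\zeta+\io a\nabla w\cdot\nabla\zeta=\io g\zeta
\end{equation}
for all $\zeta\in W^{1,\infty}(\Omega)$, with the given initial values, and that
\begin{equation}\label{enin}
 \cE_\e(t)+\int_0^t\cD\le\cE_\e(0)\quad\text{for a.e.\ }t>0 .
\end{equation}
\end{definition}

\noindent{\bf Assumption (A3).} The data $\f_{0,\e}\in V$ satisfy $|\f_{0,\e}|\le1$ and have mean in $(-1,1)$, and $0\le\sigma_{0,\e}\in H^{1/2}(\Omega)$. As $\e\to0$, we have $\f_{0,\e}\to\f_*(2\mathbf 1_{E_0}-1)$ and $\sigma_{0,\e}\to\sigma_0$ in $L^1(\Omega)$, where $0<|E_0|<|\Omega|$, and $\cE_\e(0)\to\cE_0<\infty$.

\begin{theorem}\label{thm:limit}
Let {\rm(A3)} hold. For every $\e$ there is an energy solution, which can be taken radial if $\Omega$ is a ball and the data are radial. Any family of energy solutions has a subsequence $\e\to0$ along which, for all $T>0$,
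\begin{gather*}
 \f_\e\to\f=\f_*(2\mathbf 1_{E(t)}-1)\ \text{ in }C([0,T];H),\qquad
 \sigma_\e\to\sigma\ \text{ in }L^2(0,T;H),\\
 \mu_\e\rightharpoonup\mu,\quad\sqrt{w_\e}\rightharpoonup\sqrt w\ \text{ in }L^2(0,T;V).
\end{gather*}
The limit satisfies \eqref{weak} with $E(0)=E_0$ and $\sigma(0)=\sigma_0$, and
\begin{equation}\label{enlim}
 \gamma\Per E(t)+\cS(t)+\int_0^t\cD\le\cE_0\quad\text{for a.e.\ }t>0 .
\end{equation}
Moreover, there are a Radon measure $\mathfrak m\ge\gamma|\nabla\mathbf 1_{E(t)}|\,dt$ on $\Omega\times(0,\infty)$ and a field of symmetric matrices $N\ge0$ with $\tr N\le1$ such that
\begin{equation}\label{GTweak}
 \int(\Id-N):\nabla\psi\,d\mathfrak m=\int_0^\infty\!\!\int_{E(t)}\dive(P\psi)
 \quad\text{for all }\psi\in C_c^\infty(\Omega\times(0,\infty))^d .
\end{equation}
\end{theorem}

Identity \eqref{GTweak} is the varifold form of the last relation in \eqref{FBP}. Henry's law expresses the fact that $w$ has no jump.

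In the remaining results $\Omega$ is the unit ball of $\RR^3$ and $r=|x|$. The tumor volume is conserved, so a central nodule can shrink only if another component grows. We therefore consider the sets
\[
 E(R,\rho)=\{r<R\}\cup\{\rho<r<1\},\qquad 0<R<\rho<1 .
\]

\noindent{\bf Assumption (A4).} The data are radial and satisfy (A3) with $E_0=E(R_0,\rho_0)$. The limit $w_0=\sigma_0/a$ is Lipschitz, and $\cE_0=\gamma\Per E_0+\cS(0)$.

\smallskip
Such data exist for all $R_0$, $\rho_0$ and all radial Lipschitz $w_0\ge0$. One takes the usual radial recovery sequence $\f_{0,\e}$ (see \cite{Mo}) and $\sigma_{0,\e}=e^{\chi\f_{0,\e}}w_0$, which is bounded uniformly in $\e$.

\begin{definition}
A \emph{two-front solution} on $[0,T)$ consists of $R,\rho\in C^1([0,T))$ with $0<R<\rho<1$, and of a radial function $0\le w\in C(\overline\Omega\times[0,T))\cap L^2_{\rm loc}([0,T);V)$ with $w(0)$ Lipschitz. We require that $\sigma=aw$ solves the second equation in \eqref{weak} with $E(t)=E(R(t),\rho(t))$, and that
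\begin{equation}\label{ODE}
 \rho^2\rho'=R^2R',\qquad
 4\f_*^2\Big(1-\frac R\rho\Big)RR'=A\big(w(R)-w(\rho)\big)-2\gamma\Big(\frac1R+\frac1\rho\Big).
\end{equation}
It is \emph{maximal} if $T=\infty$, or if $R\to0$ or $\rho\to1$ as $t\to T$.
\end{definition}

\begin{theorem}\label{thm:rad}
Under {\rm(A4)}, every limit of radial energy solutions given by Theorem~\ref{thm:limit} is a maximal two-front solution on some interval $[0,T)$, $T>0$.
\end{theorem}

To describe extinction we define, for $b\in\RR$,
\[
 I(b)=\int_0^1e^{-b(1-s^2)/2}ds,\qquad G(b)=(1+b)I(b),
\]
\[
 U_b(r,t)=\frac1{I(b)\,r}\int_0^{\min\{1,\,r/R(t)\}}e^{-b(1-s^2)/2}ds .
\]
For $K\ge K_*$, we denote by $c_1\le c_2$ the solutions of $G(b)=K/(K-1)$. They are positive, and they are distinct if $K>K_*$ (see Lemma~\ref{lem:G}).

\begin{theorem}\label{thm:dich}
Consider a two-front solution such that $R(t)\to0$ as $t\to T<\infty$. Then exactly one of the following holds:
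\begin{itemize}
\item[\rm(i)] $\sigma$ is bounded in $\Omega\times(0,T)$, and $R^3/(T-t)\to3\gamma/(2\f_*^2)$;
\item[\rm(ii)] $K\ge K_*$, $\ c_1\le\liminf_{t\to T}(-RR')\le c_2$, and $\limsup_{t\to T}RAw(R,t)=2\gamma$.
\end{itemize}
In particular, the nutrient is bounded whenever $K<K_*$.
\end{theorem}

\begin{theorem}\label{thm:blow}
Let $K>K_*$, let $h,k$ be any functions satisfying {\rm(A1)}, and let $\rho_0\in(0,1)$. There are $R_0\in(0,\rho_0)$ and a nonempty open set of positive radial data $w_0\in W^{1,\infty}(\Omega)$ such that every maximal two-front solution starting from them has $T\le1$ and satisfies
\begin{equation}\label{asy}
 \lim_{t\to T}\frac{R(t)^2}{T-t}=2c_1,\qquad
 \lim_{(r,t)\to(0,T)}\frac{w(r,t)}{U_{c_1}(r,t)}=\frac{2\gamma}A .
\end{equation}
If the data of \eqref{CH1}--\eqref{nutr} satisfy {\rm(A4)} with these $R_0,\rho_0,w_0$, then all radial energy solutions satisfy
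\begin{equation}\label{unb}
 \lim_{\e\to0}\|\sigma_\e\|_{L^\infty(0,1;L^3(\Omega))}=\infty .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{asy}, the vanishing nodule leaves behind the singularity $\sigma\sim2\gamma/((K-1)|x|)$. The norm in \eqref{unb} is one of those on which the uniqueness estimate of \cite{SS} depends.
\end{remark}

\begin{remark}
We do not claim blow-up at fixed $\e$. The boundedness for $K<K_*$ is a statement on the limit problem, and we do not prove a bound uniform in $\e$ in that range. The case $K=K_*$ and nonradial extinction remain open.
\end{remark}

We end the section by recalling \cite[Theorem~3.6]{Ch}, with the wells rescaled to $\pm\f_*$.

\begin{lemma}\label{lem:chen}
Let $0\le\tilde F\in C^3(\RR)$ vanish exactly at $\pm\f_*$, and let $\tilde F''(s)\ge c_0s^2$ for $|s|\ge\f_*-c_0$, for some $c_0>0$. Let $\tilde e_\e,\tilde\xi_\e$ be the corresponding densities. For every small $\eta>0$ there is $M_\eta$ such that, if $\e\le1/M_\eta$, $\f\in H^2(\Omega)$ and $\partial_n\f=0$, then
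\[
 \io(\tilde\xi_\e)_+\le\eta\io\tilde e_\e+\e M_\eta\big\|-\e\Delta\f+\e^{-1}\tilde F'(\f)\big\|^2 .
\]
\end{lemma}

\section{A priori estimates, existence and sharp interface limit}\label{sec:limit}

This section proves Theorem~\ref{thm:limit}. We fix $T>0$; a diagonal argument covers all times.

\subsection{Energy estimate and compactness}\label{ss:comp}

By (A1) and $|\f|\le1$, we have $-g\ln w\ge C^{-1}\sigma^2\ln(1+\sigma)-C$. Hence \eqref{enin} gives, uniformly in $\e$,
\begin{equation}\label{apriori}
\begin{split}
 \sup_{t\le T}\io\big(e_\e+\sigma_\e\ln(1+\sigma_\e)\big)&\le C,\\
 \int_0^T\!\!\io\big(|\nabla\mu_\e|^2+|\nabla\sqrt{w_\e}|^2+\sigma_\e^2\ln(1+\sigma_\e)\big)&\le C .
\end{split}
\end{equation}
In particular $w_\e$ is bounded in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$.

Let $\Psi'=\sqrt{2F}$. Since $|\nabla\Psi(\f_\e)|\le e_\e$ and $\Psi$ is strictly increasing, the functions $\f_\e(t)$ lie in a compact subset of $H$. Their time derivatives are bounded in $L^2(0,T;V')$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];H)$. The limit takes only the values $\pm\f_*$, and $\gamma\Per E(t)\le\liminf\io e_\e(t)$.

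For $\Omega'\Subset\Omega$ and small $y$, the norm of $\sigma_\e(\cdot+y)-\sigma_\e$ in $L^1(\Omega'\times(0,T))$ is at most
\[
 C|y|\,\|\nabla w_\e\|_{L^1}+C\|w_\e\|_{L^2}\|\f_\e(\cdot+y)-\f_\e\|_{L^2(\Omega'\times(0,T))},
\]
which tends to zero with $y$, uniformly in $\e$. By \eqref{weak}, any fixed spatial mollification of $\sigma_\e$ is bounded in $W^{1,1}(\Omega'\times(0,T))$. Thus $\sigma_\e$ is precompact in $L^1_{\rm loc}$. As $\sigma_\e^2$ is equi-integrable, it is precompact in $L^2(0,T;H)$.

It follows that $g(\sigma_\e,\f_\e)\to g(\sigma,\f)$ in $L^1$, $\sqrt{w_\e}\rightharpoonup\sqrt w$ in $L^2(0,T;V)$, and $\nabla w_\e\rightharpoonup\nabla w$ in $L^{4/3}$. So we can pass to the limit in \eqref{weak}. Lower semicontinuity and Fatou's lemma give \eqref{enlim}. We also note that $t\mapsto\sigma(t)$ is weakly continuous in $L^1(\Omega)$, by \eqref{weak} and \eqref{apriori}.

\subsection{Existence for fixed $\e$}

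The change of variables $x=\sqrt\e\,x'$, $t=\e t'$ turns \eqref{CH1}--\eqref{nutr} into the system of \cite{SS}, with $F/\e$, $\e h$ and $\e k$ in place of $F$, $h$ and $k$. If $\chi^2\le3\e\inf h$, then \cite[Theorem~2.4 and (3.2)]{SS} provide, for data as in (A3), a unique global solution, and this satisfies \eqref{enin}.

For general $\chi$, put $M=\chi^2/(3\e)$. Take smooth bounded Lipschitz functions $\tau_n$ with $0\le\tau_n(s)\le s$ and $\tau_n(s)=s$ for $s\le n$. The quoted result applies to the coefficients $h+M$ and $k+M\tau_n(\sigma)$, for which the source is
\[
 g_n=g-M\sigma(\sigma-\tau_n(\sigma)).
\]
By uniqueness, the solutions are radial for radial data. If $n\ge e^\chi$, then $(g_n-g)\ln w\le0$. Hence \eqref{enin} holds with the original $g$, and \eqref{apriori} holds uniformly in $n$. In particular $g_n-g\to0$ in $L^1$.

The forcing $\chi\sigma$ in \eqref{CH2} is bounded in $L^2(0,T;H)$. The usual tests of \eqref{CH2}, by $\f$ minus its mean and by $-\Delta\f$ (see \cite[Sections~3.1--3.2]{SS}), therefore bound $\mu$ in $L^2(0,T;V)$ and $\Delta\f$, $F'(\f)$ in $L^2(0,T;H)$. The compactness argument of Subsection~\ref{ss:comp} now yields an energy solution as $n\to\infty$.

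\subsection{The Gibbs-Thomson law}

Let $\psi\in C_c^\infty(\Omega)^d$. We multiply \eqref{CH2} by $\psi\cdot\nabla\f_\e$ and use $\chi\sigma_\e\nabla\f_\e=w_\e\nabla a_\e$. This gives
\begin{equation}\label{stress}
 \io\big(e_\e\Id-\e\nabla\f_\e\otimes\nabla\f_\e\big):\nabla\psi
 =\io\f_\e\dive(\mu_\e\psi)+\io a_\e\dive(w_\e\psi).
\end{equation}
By conservation of mass, no $\f(t)$ is constant. Since $\f_\e\to\f$ in $C([0,T];H)$, there are finitely many fields $\psi_j$ with $\max_j|\io\f_\e(t)\dive\psi_j|\ge1$ for all $t\le T$ and small $\e$. Then \eqref{stress} bounds the mean of $\mu_\e$ by $C(1+\|\nabla\mu_\e\|+\|\nabla\sqrt{w_\e}\|)$. So $\mu_\e$ is bounded in $L^2(0,T;V)$.

To apply Lemma~\ref{lem:chen}, fix $s_0\in(\f_*,1)$. Let $\tilde F$ be the even $C^3$ function that equals $F$ on $[-s_0,s_0]$ and satisfies
\[
 \tilde F''(s)=F''(s_0)+F'''(s_0)(s-s_0)+(s-s_0)^2\quad\text{for }s>s_0 .
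\]
As $F''''\ge4$, the function $\vartheta=F'-\tilde F'$ is nondecreasing, $\tilde F\le F$, and $\vartheta F'\ge\vartheta^2$. Testing \eqref{CH2} by $\vartheta(\f_\e)$ gives $\|\vartheta(\f_\e)/\e\|\le\|\mu_\e+\chi\sigma_\e\|$. Hence
\[
 \|-\e\Delta\f_\e+\e^{-1}\tilde F'(\f_\e)\|\le2\|\mu_\e+\chi\sigma_\e\| .
\]
Since $\xi_\e\le\tilde\xi_\e$ and $\tilde e_\e\le e_\e$, Lemma~\ref{lem:chen} shows that $(\xi_\e)_+\to0$ in $L^1(\Omega\times(0,T))$.

Let $\mathfrak m$ be a weak limit of $e_\e\,dx\,dt$. From $e_\e\ge|\nabla\Psi(\f_\e)|$ we get $\mathfrak m\ge\gamma|\nabla\mathbf 1_{E(t)}|\,dt$. As $\e|\nabla\f_\e|^2=e_\e+\xi_\e$, any weak limit of $\e\nabla\f_\e\otimes\nabla\f_\e$ has the form $N\mathfrak m$ with $N\ge0$ and $\tr N\le1$. Integrating \eqref{stress} in time and letting $\e\to0$ gives \eqref{GTweak}. \qed

\section{Radial solutions}\label{sec:rad}

We prove Theorem~\ref{thm:rad}. The interfaces of $E(t)$ are spheres of radii $r_j\in(0,1)$. Since $\Per E(t)=4\pi\sum r_j^2$, the radii can accumulate only at $0$. We set $\nu_j=1$ if the tumor lies on the inner side of $r_j$, and $\nu_j=-1$ otherwise.

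\subsection{Multiplicity one}

\begin{lemma}\label{lem:GT}
For a.e.\ $t$ and every $j$, we have $P(r_j,t)=2\gamma\nu_j/r_j$.
\end{lemma}

\begin{proof}
Fix $t$ and a sequence $\e\to0$ along which \eqref{CH2} holds at time $t$ and
\begin{equation}\label{good}
 \|\mu_\e(t)\|_V+\|\sqrt{w_\e}(t)\|_V\le M .
\end{equation}
We first show that $P_\e(r_j,t)\to2\gamma\nu_j/r_j$. We pass to subsequences freely and omit the index $\e$ on the unknowns.

Let $J\subset(0,1)$ be a compact interval around $r_j$ containing no other interface. On $J$, the functions $\mu$ and $w$ are bounded in $H^1$ and converge uniformly to some $\bar\mu$ and $\bar w$. By \eqref{CH2}, the function $Q=\xi_\e+\mu\f+\sigma$ satisfies
\begin{equation}\label{Q}
 Q_r=-\frac2r\,\e\f_r^2+\f\mu_r+aw_r .
\end{equation}
So $Q$ is bounded in $W^{1,1}(J)$, and $|\xi_\e|\le C$. That is,
\begin{equation}\label{equi}
 \e^2\f_r^2=2F(\f)+O(\e)\quad\text{on }J .
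\end{equation}

Fix $\eta>0$ so small that $\{F<\eta\}$ consists of two short intervals on which $F$ is uniformly convex. By \eqref{equi}, each component of $\{F(\f)\ge\eta\}$ has length $O(\e)$, and $\f$ is strictly monotone on it. Unless the component meets $\partial J$, it joins the two intervals and costs a fixed amount of energy. These components are therefore bounded in number, and they concentrate at finitely many points.

Away from these points $\f$ stays near one well. Testing \eqref{CH2} by $\zeta^2(\f\mp\f_*)$, with a cutoff $\zeta$, gives $\int\zeta^2e_\e\le C_\zeta\e$ there. So we can choose $r'<r_j<r''$, both tending to $r_j$, at which $e_\e\to0$, with $\f(r')\to\nu_j\f_*$ and $\f(r'')\to-\nu_j\f_*$. Setting $Q_\pm=\pm\f_*\bar\mu(r_j)+a_\pm\bar w(r_j)$, we have
\[
 Q(r')\to Q_{\nu_j},\qquad Q(r'')\to Q_{-\nu_j}.
\]

Split $\{\f_r\ne0\}\cap(r',r'')$ into its components. By \eqref{equi}, $\f$ is within $C\sqrt\e$ of a well at each endpoint. If both endpoints correspond to the same well, then $\e\f_r^2\le C$ on the component. All such components together contribute $o(1)$ to $\int\e\f_r^2\,dr$. Each of the others, which we call a transition, contributes $\int\sqrt{2F+O(\e)}\,|d\f|=\gamma+o(1)$. The last two terms of \eqref{Q} are $o(1)$ in $L^1(r',r'')$.

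Suppose there is more than one transition. At the end of the first one $\f_r=0$, so $\xi_\e\le0$ and $Q\le Q_{-\nu_j}+o(1)$. Then \eqref{Q} gives $Q(r'')\le Q_{-\nu_j}-2\gamma/r_j+o(1)$, a contradiction. So there is exactly one transition, and $Q_{\nu_j}-Q_{-\nu_j}=2\gamma/r_j$. This is the claimed convergence.

Now take $\zeta\in C_c^\infty((0,1)\times(0,T))$ and consider the function
\[
 t\mapsto\sum_j\zeta(r_j,t)\Big(\nu_jP_\e(r_j,t)-\frac{2\gamma}{r_j}\Big)
 =\int_0^1\mathbf 1_{E(t)}\,\partial_r(\zeta P_\e)\,dr-2\gamma\sum_j\frac{\zeta(r_j,t)}{r_j}.
\]
The sums have a bounded number of terms, and \eqref{good} fails only on a set of times of measure at most $C/M^2$. So this function tends to zero in measure. It is bounded in $L^{4/3}(0,T)$, hence its integral tends to zero. The weak convergence of $P_\e$ and the arbitrariness of $\zeta$ conclude the proof.
\end{proof}

\subsection{The nutrient near a moving front}

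Away from the interfaces, $w_t-\Delta w=g/a\le C$. Since $w$ is bounded in $L^\infty(0,T;L^1(\Omega))$, the local maximum estimate bounds $w$ on every set at positive distance from the interfaces. By parabolic regularity $w$ is H\"older continuous there, up to $t=0$ and $r=1$. We call these facts the \emph{bulk estimates}.

\begin{lemma}\label{lem:front}
Let $\sigma=aw$ be a radial solution of the second equation in \eqref{weak} on $(0,t_1)$, with $w_0$ Lipschitz, $g\in L^1$ and $\sqrt w\in L^\infty(0,t_1;H)\cap L^2(0,t_1;V)$. Let $X\in H^1(0,t_1)$. Assume that the strip $\{|r-X(t)|<2\ell\}$ lies in $\{\ell<r<1\}$ and that $r=X(t)$ is the only interface in it. Then $Y(t)=\sup_{|r-X(t)|\le\ell}w(r,t)$ belongs to $L^6(0,t_1)$, and
\begin{equation}\label{duh}
 Y(t)\le C+C\int_0^t(t-s)^{-1/2}\big(1+|X'(s)|\big)Y(s)\,ds .
\end{equation}
If $X'$ is bounded, then $w$ is H\"older continuous on $\{|r-X(t)|\le\ell,\ 0\le t\le t_1\}$. Its norm is controlled by $\ell$ and by upper bounds for $t_1$, $|X'|$, $\|\sigma(t)\|_{L^1}$ and the $W^{1,\infty}$ norm of $w_0$ in the strip.
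\end{lemma}

\begin{proof}
Put $y=r-X(t)$, so that $a$ depends only on the sign of $y$. Let $v=\eta(y)r^2w$, where the cutoff $\eta$ equals $1$ for $|y|\le\ell$ and vanishes for $|y|\ge3\ell/2$. With $B=X'-2/r$,
\begin{equation}\label{veq}
 av_t=(av_y+Bav+f_1)_y+f_2,
\end{equation}
where $f_1=-2a\eta'r^2w$ and $f_2=\eta r^2g+(\eta''-B\eta')ar^2w$. The bulk estimates give $|f_1|\le C$ and $f_2\le C(1+|X'|)$.

The heat kernel of $a^{-1}\partial_y(a\partial_y)$ is obtained by reflection from the Gaussians in $y-y'$ and in $|y|+|y'|$. It is positive, it has bounded integral, and its derivative in $y'$ has $L^1$ norm at most $Ct^{-1/2}$. Duhamel's formula therefore gives \eqref{duh}.

Next, $v\in L^2(0,t_1;W^{1,1})\cap L^{4/3}(0,t_1;H^1)$. Hence $(Bav+f_1)_y+f_2$ is the sum of an integrable function and an element of $L^1(0,t_1)$ times the Dirac mass at $y=0$. In particular $v\in C([0,t_1];L^1)$, again by Duhamel's formula. This structure also allows us to test \eqref{veq} by $v_n^2$, where $v_n=\min\{v,n\}$. Indeed, after Steklov averaging in time, the diffusion term passes to the limit by Fatou's lemma and the measure term by bounded convergence. With $j_n(v)=\int_0^v\min\{s,n\}^2ds\ge v_n^3/3$, Young's inequality yields
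\[
 \int aj_n(v(t))+\int_0^t\!\!\int av_n|\partial_yv_n|^2\le C+C\int_0^t(1+|X'|^2)\Big(1+\int v_n^3\Big).
\]
By Gr\"onwall's lemma, $v^{3/2}\in L^\infty(L^2)\cap L^2(H^1)\subset L^4(L^\infty)$. Thus $Y\in L^6$.

If $X'$ is bounded, so is $Y$, by \eqref{duh}. In the space variable $ay$, \eqref{veq} is a uniformly parabolic equation in divergence form with bounded coefficients and sources. The H\"older estimate follows from \cite[Theorem~III.10.1]{LSU}.
\end{proof}

We also record the energy identity of a two-front solution. We use coordinates in which the fronts are at rest, test the nutrient equation by $\ln(w+\delta)$, and let $\delta\to0$. This gives
\[
 \frac{d\cS}{dt}+\io\big(4a|\nabla\sqrt w|^2-g\ln w\big)=-4\pi AR^2R'\big(w(R)-w(\rho)\big).
\]
Together with \eqref{ODE}, it implies
\begin{equation}\label{enid}
 \frac d{dt}\big(\gamma\Per E+\cS\big)+\cD=0,\quad\text{where }\
 \|\nabla\mu\|^2=4\pi(2\f_*R^2R')^2\Big(\frac1R-\frac1\rho\Big).
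\end{equation}
Since $\rho^3-R^3$ is constant, $1/R-1/\rho$ is bounded below. So, if $T<\infty$, we have $\rho\in H^1(0,T)$, $g\in L^1$ and $\sqrt w\in L^\infty(0,T;H)\cap L^2(0,T;V)$.

\subsection{End of proof of Theorem~\ref{thm:rad}}

The point is to exclude the nucleation of new interfaces. Near the origin this would cost almost no energy, so a dynamical argument is needed there.

\smallskip\noindent{\it Step 1: motion of the fronts.}
Suppose that on $[0,t_1]$ we have
\begin{equation}\label{holes}
 E(t)=E(R(t),\rho(t))\setminus O(t),\qquad O(t)\subset\{r\le R(t)/2\},
\end{equation}
with $0<R<\rho<1$ continuous. Let $s(t)$ be the outer radius of $O(t)$, with $s(t)=0$ if $O(t)$ is null.

For a.e.\ $r$, the function $m(r,t)=\int_0^r\f(y,t)y^2dy$ is of class $H^1$ in $t$, with $m_t=r^2\mu_r$. Also, $m(1,t)$ is constant. If $(r',r'')$ contains no interface, then $m(r'',t)-m(r',t)$ takes one of two fixed values, so its derivative vanishes at almost all such times. Hence, for a.e.\ $t$, $r^2\mu_r$ is constant between consecutive interfaces. It vanishes for $r>\rho$. Let $q_0$ and $q$ be its values on $(s,R)$ and on $(R,\rho)$. They belong to $L^2(0,t_1)$, and
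\begin{equation}\label{flux}
 2\f_*R^2R'=q-q_0,\qquad 2\f_*\rho^2\rho'=q,\qquad q_0=-\frac{\f_*}{2\pi}\frac d{dt}|O(t)| .
\end{equation}
Moreover $q=(\mu(\rho)-\mu(R))/(1/R-1/\rho)$.

Let $Y$ be the sum of the two functions given by Lemma~\ref{lem:front} for $X=R$ and $X=\rho$. Lemma~\ref{lem:GT} gives $|q|\le C(1+Y)$. Since $Y^2\in L^3$, \eqref{duh} reduces to
\begin{equation}\label{duh2}
 Y(t)\le C+C\int_0^t(t-\tau)^{-1/2}|q_0(\tau)|Y(\tau)\,d\tau .
\end{equation}
If $O(t)$ is null for all $t\le t_1$, then $q_0=0$, so $Y$, $R'$ and $\rho'$ are bounded and $w$ is continuous. Lemma~\ref{lem:GT} and \eqref{flux} give \eqref{ODE}. In this case we have a two-front solution up to and including $t_1$.

\smallskip\noindent{\it Step 2: continuation.}
Let $t_0\ge0$ be such that $E(t)=E(R(t),\rho(t))$ on $[0,t_0]$. By Step~1, \eqref{enid} and (A4), equality holds in \eqref{enlim} at $t_0$. Now $\cD\ge-C$, and $\cS$ is lower semicontinuous in time, because $\sigma$ is weakly and $\f$ is strongly continuous. Hence \eqref{enlim} yields
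\[
 \limsup_{t\searrow t_0}\Per E(t)\le\Per E(t_0),
\]
first along almost all times, and then along all times by lower semicontinuity of the perimeter. By continuity in $L^1$, $E(t)$ has an interface near $R(t_0)$ and one near $\rho(t_0)$. All other interfaces therefore have total area $o(1)$. So \eqref{holes} holds for some $t_1>t_0$, and $s(t)\to0$ as $t\searrow t_0$.

For $t_2\in(t_0,t_1)$, let $\cN=\{t<t_2:s(t)>0\}$. Then $q_0=0$ a.e.\ in $(0,t_2)\setminus\cN$. By \eqref{duh2} and the Hardy-Littlewood-Sobolev inequality from $L^{4/3}$ to $L^4$,
\[
 \|Y\|_{L^4(\cN)}\le C|\cN|^{1/4}+C\|q_0\|_{L^2(t_0,t_2)}\|Y\|_{L^4(\cN)} .
\]
For $t_2$ close to $t_0$ we absorb the last term and obtain $\int_\cN Y\le C|\cN|$.

On $\cN$, Lemma~\ref{lem:GT} and $w\ge0$ give $\mu(s)\le-\gamma/(\f_*s)$ and $\mu(R)\ge-CY$. Therefore
\[
 q_0=\frac{\mu(R)-\mu(s)}{1/s-1/R}\ge\frac\gamma{\f_*}-CsY .
\]
On the other hand, $\int_0^{t_2}q_0\le0$ by \eqref{flux}. Hence $|\cN|\le C|\cN|\sup_{t\le t_2}s(t)$. This forces $|\cN|=0$ if $t_2$ is close to $t_0$. By continuity, $O(t)$ is null on $[0,t_2]$.

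Finally, let $T$ be the supremum of the admissible times $t_0$. If $T<\infty$, then $R$ and $\rho$ have limits at $T$, by \eqref{enid}. Step~2 would extend the interval unless $R(T)=0$ or $\rho(T)=1$. \qed

\section{Extinction of the nodule}\label{sec:ext}

\subsection{Reformulation and comparison}

For a two-front solution we set
\[
 u=\frac{Aw}{2\gamma},\quad c=-RR',\quad z=\frac rR,\quad p=\frac1\rho+u(\rho,t),\quad
 \kappa_0=\frac{2\f_*^2}\gamma,\quad\kappa=\kappa_0\Big(1-\frac R\rho\Big).
\]
Then \eqref{ODE} becomes
\begin{equation}\label{law}
 u(R,t)=\frac1R+p-\kappa c .
\end{equation}
Let $\cL=\partial_t-\Delta$. Off the fronts $\cL u=(k-h\sigma)u$, so there are constants $C_1,u_1$ such that
\begin{equation}\label{react}
 -C_1u^2\le\cL u\le C_1,\qquad \cL u\le0\ \text{ where }u\ge u_1 .
\end{equation}
This is all we shall use of the logistic term. Within each phase, the maximum principle can be applied with the following barriers $W$:
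\begin{itemize}
\item from above, if $\cL W\ge C_1$, or if $W\ge u_1$ and $\cL W\ge0$;
\item from below, if $\cL W\le-C_1(W_+)^2$.
\end{itemize}
Conservation of the nutrient across $r=R$ is the weak form of $\cJ[u]=cRu$, where
\[
 \cJ[W]=\frac{R^2}{K-1}\big(KW_r(R-)-W_r(R+)\big).
\]

\begin{lemma}\label{lem:touch}
Let $t_0>0$ and let $W$ be continuous near $(R(t_0),t_0)$. On each side of the front, let $W_r$ be uniformly continuous and $W_t$, $W_{rr}$ bounded. If $u\le W$ near this point for $t\le t_0$, with equality at the point, then $\cJ[W]\le cRW$ there. If instead $u\ge W$, then $\cJ[W]\ge cRW$.
\end{lemma}

\begin{proof}
Suppose that $u\le W$ and $\cJ[W]>cRW$. Put $y=r-R(t)$ and
\[
 \tilde W=W+\delta|y|-My^2+(t_0-t)-\tau .
\]
Choose, in this order, $\delta$ small, $M$ large, $\ell<\delta/M$ small and $\tau>0$ small. In the set $\{|y|<\ell,\ t_0-\ell<t\le t_0\}$ we then have $\cL\tilde W\ge\cL u$ off the front and $\cJ[\tilde W]\ge cR\tilde W$ on it. Also, $\tilde W\ge u$ on the parabolic boundary. So $v=u-\tilde W$ satisfies $(av)_t-\dive(a\nabla v)\le0$ weakly. Testing by $v_+$ in the variables $(y,t)$ and using Gr\"onwall's lemma gives $v\le0$. But $v=\tau$ at the contact point. The other case is symmetric.
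\end{proof}

The profiles $U_b$ decrease with $b$, they equal $1/r$ for $r\ge R$, and $U_0=1/\max\{r,R\}$. Using $\Delta U=r^{-1}(rU)_{rr}$, we compute
\begin{equation}\label{U}
 \cL U_b=(c-b)\frac{e^{-b(1-z^2)/2}}{I(b)R^3}\,\mathbf 1_{\{r<R\}},\qquad
 \cJ[U_b]=\Phi(b):=\frac K{(K-1)I(b)}-1 .
\end{equation}
We also need the corrector $Z=(\sqrt r-\sqrt R)_+/r$. If $c\ge0$, then
\begin{equation}\label{Z}
 \cL Z\ge\tfrac14r^{-5/2}\ \text{ for }r>R,\qquad\cJ[Z]=O(\sqrt R).
\end{equation}

\begin{lemma}\label{lem:G}
The function $\Phi$ is increasing. If $K<K_*$, then $\Phi(b)>b$ for all $b\in\RR$. If $K\ge K_*$, then $\{\Phi(b)\le b\}=[c_1,c_2]\subset(0,\infty)$, with strict inequality in the interior. If $K>K_*$, then $c_1<c_2$.
\end{lemma}

\begin{proof}
We have $I'<0$, and $\Phi(b)-b$ has the sign of $K/(K-1)-G(b)$. Integrating $\partial_s(se^{-b(1-s^2)/2})$ over $(0,1)$ gives $G=1-2bI'$. So $G-1$ has the sign of $b$, and
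\[
 2b(1+b)G'=(1+b^2)(\Theta-G),\qquad\Theta(b)=1+\frac{2b}{1+b^2}.
\]
At a positive critical point, $G''$ has the sign of $\Theta'$. Thus critical points in $(0,1)$ are strict minima, and those in $(1,\infty)$ are strict maxima. The point $1$ is not critical, because $G(1)<2=\Theta(1)$. Since $G'(0)=2/3$ and $G(\infty)=1$, the function $G$ increases strictly on $(0,\infty)$ up to a single maximum and then decreases strictly. The claims follow from \eqref{Kstar}.
\end{proof}

In the rest of this section $R\to0$ as $t\to T<\infty$. We fix $r_0=\rho(T)/2$ and work at times $t\ge t_1$, where $t_1$ is so close to $T$ that $R<r_0/4$. By the bulk estimates, $u$ is bounded on $r=r_0$.

\subsection{The outer front}

\begin{lemma}\label{lem:outer}
The function $u$ is bounded for $r\ge r_0$, $p(t)$ has a limit $p_T$ as $t\to T$, and $c$ is bounded below.
\end{lemma}

\begin{proof}
Fix $t>t_1$ and let $\bar p=\max_{[0,t]}p$. Let $S=\bar p+C(t_1)$, where $C(t_1)$ exceeds $2\kappa_0$, $u_1$ and the values of $u$ at time $t_1$ and on $r=r_0$. We claim that $u\le1/r+S$ for $r\le r_0$ at all times in $[t_1,t]$.

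By the maximum principle, this holds until equality is first attained on the front. At such a time \eqref{law} gives $c\le-2$. But Lemma~\ref{lem:touch} gives $-1=\cJ[1/r+S]\le c(1+RS)$, a contradiction. This proves the claim.

It follows from \eqref{law} that $\kappa c\ge-S$ and that
\[
 |\rho'|=R|c|/\rho^2\le C(1+RS),
\]
with $C$ independent of $t_1$. By \eqref{enid}, Lemma~\ref{lem:front} applies to $X=\rho$ on $(0,T)$. Since $Y\in L^6$, \eqref{duh} gives
\[
 \bar p\le C\Big(1+\sup_{[0,t]}|\rho'|\Big)\le C'(t_1)+C\bar p\sup_{[t_1,T)}R .
\]
For $t_1$ close to $T$, this bounds $\bar p$ independently of $t$. Hence $c$ is bounded below and $\rho'$ is bounded. Lemma~\ref{lem:front} and the bulk estimates give the remaining assertions.
\end{proof}

\subsection{Selection of the speed}

We first note two bounds, valid for $r\le r_0$ and $t$ near $T$, with a suitable constant $S$:
\begin{align}
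 &u\le U_b+S&&\text{if }\ b<\liminf c,\label{up}\\
 &u\ge U_b-S-SZ&&\text{if }\ 0<\liminf c\le\limsup c<b .\label{low}
\end{align}
On the front they follow from \eqref{law}. On $r=r_0$ and at the starting time they hold for $S$ large. They extend to both phases by \eqref{U}, \eqref{Z} and the maximum principle. For \eqref{low}, observe that the barrier is at most $U_0$, and that its image under $\cL$ is at most $-C_1U_0^2$ once $R$ is small and $S\ge4C_1$.

\begin{lemma}\label{lem:speed}
Let $\underline c=\liminf_{t\to T}c$ and $\overline c=\limsup_{t\to T}c$.
\begin{itemize}
\item[\rm(a)] If $\underline c<\infty$, then $\Phi(\underline c)\le\underline c$.
\item[\rm(b)] If $0<\underline c\le\overline c<\infty$, then $\Phi(\overline c)\ge\overline c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the assertion fails, there are $b<\underline c<b'<\Phi(b)$. Let $\alpha_\infty=p_T-\kappa_0b'$, and take $S>|\alpha_\infty|$ as in \eqref{up}. For $t_2$ close to $T$ we define, on $\{r\le2R,\ t\ge t_2\}$,
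\[
 W=U_b+\alpha(t)+M(1-z^{-n})_+,\qquad
 \alpha(t)=\max\Big\{\alpha_\infty,\ S+1-\int_{t_2}^t\frac{c-b}{R^2}\Big\}.
\]
Here $n=2+4|b|$ and $M\ge\max\{2^n,4S\}$. Near $T$ we have $c-b\ge\delta|c|$ for some $\delta>0$, and $\int^T|c|R^{-2}=\int^T|R'|/R=\infty$. So $\alpha=\alpha_\infty$ eventually.

For $r<R$, \eqref{U} gives $\cL W\ge0$ once $R$ is small. For $1<z<2$,
\[
 \cL(1-z^{-n})=\frac{nz^{-n}}{R^2}\big(c+(n-1)z^{-2}\big)\ge2^{-n}\,\frac{c-b}{R^2},
\]
so $\cL W\ge0$ there too. Moreover $W\ge u_1$. By \eqref{up}, $u<W$ at time $t_2$ and $u\le W$ on $z=2$.

Suppose that $u=W$ on the front at some first time. At that time \eqref{law} gives $\kappa c=p-\alpha\le p-\alpha_\infty$, so $c\le b'+o(1)$ as $t_2\to T$. Lemma~\ref{lem:touch} gives $\Phi(b)+O(R)\le c(1+\alpha R)$. For $t_2$ close to $T$ these inequalities contradict $b'<\Phi(b)$. Hence $u(R,t)<1/R+\alpha_\infty$ near $T$. By \eqref{law} this means $\underline c\ge b'$, which is false.

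(b) If the assertion fails, there are $\Phi(b)<b'<\overline c<b$. Let $\alpha_\infty=p_T-\kappa_0b'$, and take $S>|\alpha_\infty|+16C_1$ as in \eqref{low}. On the same set we use
\[
 W=U_b+\alpha(t)-SZ-M(1-z^{-2})_+,\qquad
 \alpha(t)=\min\Big\{\alpha_\infty,\ -S-1+\int_{t_2}^tR^{-2}\Big\},
\]
with $M\ge\max\{8,4S\}$. As $c$ is bounded, $\alpha=\alpha_\infty$ eventually. For small $R$ we have $W\le2U_0$ and $\cL W\le-4C_1U_0^2$ in both phases. By \eqref{low}, $u>W$ at time $t_2$ and $u\ge W$ on $z=2$.

At a first contact on the front, \eqref{law} gives $c\ge b'-o(1)$, while Lemma~\ref{lem:touch} gives $c\le\Phi(b)+o(1)$. So there is no contact if $t_2$ is close to $T$. Then \eqref{law} yields $\overline c\le b'$, which is false.
\end{proof}

\subsection{Fast extinction}

\begin{lemma}\label{lem:fast}
If $c\to\infty$ as $t\to T$, then $u$ is bounded.
\end{lemma}

\begin{proof}
Near $T$ we can use $\theta=-\ln R$ as time. A dot denotes $\partial_\theta$ at fixed $r$, so that $\partial_t=cR^{-2}\partial_\theta$. Choose $\delta\in(0,1/3)$ such that, with $\omega=1-\delta$,
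\begin{equation}\label{delta}
 K\omega(1-3\delta)>(K-1)(1+\delta).
\end{equation}
Fix $z_0\in(0,1)$ with $\delta z_0^2>1-z_0^2$, and put $\beta=\omega(1-z_0^2)/2$. Let $b_0$ be a large constant.

\smallskip\noindent{\it The barrier.}
Given a function $b(\theta)\ge b_0$ with $0\le\dot b\le2b$, we set
\[
 m=\frac1R-\kappa_0b,\qquad\dot S=4mb\,e^{-\beta b},\qquad\Gamma=e^{-\omega b(1-z^2)/2},
\]
and define $W=S+(m-S)\Gamma$ for $r\le R$ and $W=m$ for $r\ge R$. We claim that $\cL W\ge0$ in both phases as long as $c\ge b$, $\dot m\ge0$ and $0\le S\le m$.

This is clear for $r>R$. For $r<R$,
\[
 R^2\cL W=c\,\dot W-b(m-S)\Gamma(3\omega+\omega^2bz^2),
\]
and
\[
 \dot W-(m-S)\Gamma(3\omega+\omega^2bz^2)\ge\dot S(1-\Gamma)+\omega(m-S)\Gamma\big[b(\delta z^2-1+z^2)-3\big].
\]
For $z\ge z_0$ the bracket is nonnegative, since $b_0$ is large. For $z\le z_0$ it is at least $-2b$, while $\Gamma\le e^{-\beta b}\le1/2$. In both cases the right-hand side is nonnegative. As $c\ge b$, the claim follows.

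By \eqref{law}, the inequality $u(R,t)\le m$ implies $c\ge b$. Equality implies $c\le(1+\delta)b$, provided $b_0$ is large and $t$ is near $T$.

\smallskip\noindent{\it First stage.}
We begin with $b\equiv b_0$. Since $c\to\infty$, we have $u(R,t)<m$ near $T$, and $m$ increases to infinity. By the maximum principle, there is a time $t_2$ at which $u\le m$ for $r\le r_0$, and at which $m$ exceeds $u_1$ and the supremum of $u$ on $r=r_0$. We set $S=m$ at $t_2$. For large $b_0$ we have $\dot S\le\delta m\le\delta\dot m$. Hence $S\le m$ and $u\le W$ after $t_2$, and $S\le2\delta m$ at some later time $t_3$.

\smallskip\noindent{\it Second stage.}
From $t_3$ on, we let $\dot b=\min\{2b,1/(\kappa_0R)\}$. Then $\dot m\ge0$. Since $m>0$, we also have $\dot b\ge b$. Therefore, for large $b_0$,
\[
 S\le2\delta m+4m\int_{b_0}^\infty e^{-\beta b}\,db\le3\delta m .
\]
The inequality $u\le W$ persists until $u(R,t)=m$ for the first time. At such a time Lemma~\ref{lem:touch} would give
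\[
 K\omega b(m-S)\le(K-1)cm\le(K-1)(1+\delta)bm,
\]
against \eqref{delta}. So $u\le W\le m$ for $r\le r_0$ up to time $T$.

While $\dot b=2b$, the product $Rb$ grows like $e^\theta$. Thus $2\kappa_0b\ge1/R$ after a finite $\theta$, and this inequality is then preserved. From that moment $\dot m=0$. So $m$ is bounded, and Lemma~\ref{lem:outer} covers the region $r\ge r_0$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:dich}}

If $\underline c=\infty$, then $\sigma$ is bounded by Lemma~\ref{lem:fast}. By \eqref{law}, $-\kappa_0R^2R'=\kappa_0Rc\to1$, and (i) follows. If $\underline c<\infty$, Lemmas~\ref{lem:speed}(a) and~\ref{lem:G} show that $K\ge K_*$ and $\underline c\in[c_1,c_2]$. Then \eqref{law} gives $\limsup Ru(R,t)=1$, which is (ii). \qed

\section{Proof of Theorem~\ref{thm:blow}}\label{sec:blow}

We trap the speed $c$ in a compact subinterval of $(0,c_2)$. Note that $0<\Phi(0)<\Phi(c_1)=c_1$. Choose $b_1\in(0,\Phi(0))$, $b_2\in(c_1,c_2)$ and $\delta\in(0,b_1)$ such that
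\begin{equation}\label{choice}
 b_1+\delta<\Phi(0),\qquad\Phi(b_2+2\delta)<b_2-\delta .
\end{equation}
By Lemma~\ref{lem:G}, $b_2+2\delta<c_2$. We set
\[
 r_0=\frac{\rho_0}2,\qquad p_0=1+\frac1{\rho_0},\qquad
 \alpha_-=p_0-\kappa_0b_2,\qquad\alpha_+=p_0-\kappa_0b_1 .
\]
Fix $\alpha_0\in(\alpha_-,\alpha_+)$ and a smooth positive function $f$ on $(0,1]$ that equals $1/r+\alpha_0$ near $0$ and equals $1$ for $r\ge r_0/2$. The initial datum is
\[
 u_0(r)=f(\max\{r,R_0\}),
\]
with $R_0$ small. Its mass is bounded independently of $R_0$. The barriers are
\[
 W_-=U_{b_2+2\delta}+\alpha_--MZ,\qquad W_+=U_0+\alpha_++MZ .
\]
We fix $M\ge4C_1(1+|\alpha_-|)^2$ so large that the following holds for all small $R_0$: initially $W_-<u_0<W_+$ for $r\le r_0$, and $W_-<0$, $W_+>2$ on $r=r_0$ whenever $R\le R_0$.

Consider a maximal two-front solution. Let $t_*\le T$ be the supremum of the times up to which
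\begin{equation}\label{boot}
 \alpha_-<u(R,t)-\frac1R<\alpha_+,\qquad|p-p_0|<\frac{\kappa_0\delta}2,\qquad u(r_0,t)<2 .
\end{equation}
By \eqref{law}, $c>0$ on $[0,t_*)$, so $R$ and $\rho$ decrease. For small $R_0$, $\kappa$ is close to $\kappa_0$, and hence
\begin{equation}\label{trap}
 b_1-\delta\le c\le b_2+\delta,\qquad t_*\le\frac{R_0^2}{2(b_1-\delta)}\le1,\qquad|\rho'|\le CR_0 .
\end{equation}
Lemma~\ref{lem:front} and the bulk estimates give a H\"older bound for $u$ in $\{r\ge r_0,\ t<t_*\}$ that does not depend on $R_0$. Since $t_*=O(R_0^2)$, the last two inequalities in \eqref{boot} hold with a fixed margin if $R_0$ is small.

By \eqref{U}, \eqref{Z} and \eqref{trap}, for small $R_0$ the function $W_+$ is an upper barrier in both phases. Likewise $W_-\le(1+|\alpha_-|)U_0$ is a lower barrier. Thus $W_-\le u\le W_+$ for $r\le r_0$ and $t<t_*$.

Suppose that $t_*<T$. Then $u$ touches one of the barriers on the front at time $t_*$.
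\begin{itemize}
\item If it touches $W_+$, then \eqref{law} gives $c\le b_1+\delta$, while Lemma~\ref{lem:touch} gives $c\ge\Phi(0)-C\sqrt{R_0}$.
\item If it touches $W_-$, then \eqref{law} gives $c\ge b_2-\delta$, while Lemma~\ref{lem:touch} gives $c\le\Phi(b_2+2\delta)+C\sqrt{R_0}$.
\end{itemize}
Both cases contradict \eqref{choice} when $R_0$ is small. Hence $T=t_*\le1$. As $\rho$ decreases, maximality forces $R\to0$.

The argument used only strict inequalities for $u_0$, a bound on its mass and a $W^{1,\infty}$ bound for $r\ge r_0/2$. It therefore applies to all radial data in a $W^{1,\infty}$ neighborhood of $u_0$.

Lemma~\ref{lem:speed}(a) now gives $\underline c\ge c_1$. Since $\overline c<c_2$, Lemma~\ref{lem:speed}(b) gives $\overline c\le c_1$. So $c\to c_1$, which proves the first limit in \eqref{asy}. Consequently \eqref{up} holds for every $b<c_1$ and \eqref{low} for every $b>c_1$. We have $U_b/U_{c_1}\to1$ uniformly as $b\to c_1$, and $(1+Z)/U_{c_1}\to0$ as $(r,t)\to(0,T)$. This proves the second limit.

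In particular, there is $r_1>0$ such that $\sigma\ge1/(Cr)$ for $R(t)<r<r_1$ and $t$ near $T$. Thus $\|\sigma(t)\|_{L^3(\Omega)}\to\infty$ as $t\to T$. If \eqref{unb} were false, a subsequence of $\sigma_\e$ would be bounded in $L^\infty(0,1;L^3(\Omega))$. By Theorems~\ref{thm:limit} and~\ref{thm:rad}, a further subsequence would converge to a maximal two-front solution with the same bound. This is impossible, and the proof is complete. \qed

\end{document}
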